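\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Open Gromov--Witten invariants of K3 fibrations]{On the modularity of open Gromov--Witten invariants of K3-fibred Calabi--Yau threefolds}
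\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real projective Calabi--Yau threefold with a Lefschetz fibration by K3 surfaces. We prove that the counts of holomorphic discs with boundary on $X(\R)$, in primitive fibre classes, are Fourier coefficients of a weakly holomorphic vector-valued modular form on $\Gamma_0(2)$. This form is a sum of eta quotients times indefinite theta functions of type $(1,n)$, where $n$ varies from term to term. Each term has a non-holomorphic modular completion, and the spin structure that orients the discs makes the non-holomorphic parts cancel. For two families of threefolds we determine the form explicitly.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Lau and Zhou \cite{LZ} proved that the open Gromov--Witten potentials of three of the four elliptic orbifolds have modular coefficients. For the fourth, Bringmann, Rolen, and Zwegers \cite{BRZ} found indefinite theta functions, which become modular only after a non-holomorphic completion; this study was continued in \cite{BKR}. These results test the expectation that counts of holomorphic discs are modular whenever the relevant K\"ahler moduli space is a modular variety. The expectation has also been confirmed for some non-compact toric threefolds \cite{FRZZ}.

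For compact Calabi--Yau threefolds, the basic test case is a fibration by K3 surfaces. Here the closed theory is well understood. By Maulik and Pandharipande \cite{MP}, together with the Yau--Zaslow formula \cite{KMPS}, the genus zero Gopakumar--Vafa invariants of the fibre classes are coefficients of a modular form. The proof applies the theorems of Kudla--Millson and Borcherds to the closed curve which the fibration traces out in a moduli space of K3 surfaces. Open invariants of real Calabi--Yau threefolds were defined by Solomon \cite{So} and computed for the quintic in \cite{PSW,Wa}. This leads to the following.

\begin{question}\label{question}
Are the open Gromov--Witten invariants of a real K3-fibred Calabi--Yau threefold, in the fibre classes, also governed by modular forms?
\end{question}

The closed argument does not carry over. Real curves lie over the circle $\PP^1(\R)$, and at each real singular fibre the lattice of real curve classes changes its rank. In place of one closed cycle we have several arcs, lying in hyperbolic spaces of different dimensions, and each arc gives an indefinite theta function that needs a completion. We show that the answer to Question \ref{question} is nevertheless positive, and that no completion is needed in the end.

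Throughout, $X$ is a smooth projective threefold over $\R$ with trivial canonical bundle, and $\pi:X\to\PP^1$ is a morphism over $\R$. The smooth fibres $X_t$ are K3 surfaces, and each singular fibre has a single node. Let $\Lambda\subset H^2(X_t,\Z)$ be a lattice spanned by restrictions of real line bundles on $X$, including an ample one $L$. It is even of signature $(1,r-1)$, and a curve in a fibre has a \emph{degree} $\gamma$ in the dual lattice $\Lambda^*$. A real holomorphic volume form orients the $3$-manifold $X(\R)$, and we fix any spin structure on it. For $\gamma\notin2\Lambda^*$, let $N_\gamma$ be the resulting open Gromov--Witten invariant of degree $\gamma$, where a pair of conjugate discs counts once (see Section \ref{discs}). We write $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and $v:=\im(\tau)>0$.

\begin{theorem}\label{main}
There are a character $\eps:\Lambda\to\{\pm1\}$, an element $\alpha\in\Z/2\Z$, and holomorphic functions
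\[
f_\gamma(\tau)=\sum_{\substack{n\in\gamma^2/2+\Z\\ n>-1}}c_\gamma(n)q^n\qquad(\gamma\in\Lambda^*)
\]
on the upper half-plane with the following properties.
\begin{enumerate}
\item For every primitive $\gamma\in\Lambda^*$ with $\gamma\cdot L>0$, we have $N_\gamma=c_\gamma(\gamma^2/2)$.
\item We have $f_{-\gamma}=-f_\gamma$ and $f_{\gamma+\lambda}=\eps(\lambda)f_\gamma$ for $\lambda\in\Lambda$. Moreover,
\begin{equation}\label{law}
f_\gamma\left(\frac{\tau}{2\tau+1}\right)=\frac{(-1)^\alpha e\left(\frac{r+2}8\right)}{|\Lambda^*/2\Lambda|^{1/2}}\,(2\tau+1)^{-\frac r2}\sum_{\gamma'\in\Lambda^*/2\Lambda}e\left(\frac{(\gamma-\gamma')^2}4\right)f_{\gamma'}(\tau),
\end{equation}
and $f_\gamma$ has at most a pole at the cusp $0$. Thus $(f_\gamma)_{\gamma\in\Lambda^*/2\Lambda}$ is a weakly holomorphic vector-valued modular form of weight $-r/2$ on $\Gamma_0(2)$.
\end{enumerate}
\end{theorem}

\begin{remarks*}\leavevmode
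\begin{enumerate}
\item The functions $f_\gamma$ are given explicitly in \eqref{deff}. The element $\alpha$ is the Arf invariant of the spin surface $X_t(\R)$, and $\eps$ is defined in \eqref{defeps}.
\item In particular, for primitive $\gamma$ the invariant $N_\gamma$ depends only on $\gamma^2$ and on $\gamma$ modulo $2\Lambda$, and finitely many Fourier coefficients determine all of these invariants.
\item For imprimitive $\gamma$, the coefficient $c_\gamma(\gamma^2/2)$ counts real stable sheaves (Proposition \ref{sheaves}). We do not prove the multiple cover formula which should relate it to $N_\gamma$.
\end{enumerate}
\end{remarks*}

We next give two applications. Let $Y$ be either $\PP^3$ or the flag threefold $\{\sum x_iy_i=0\}\subset\PP^2\times\PP^2$. Let $G_0,G_1$ be real anticanonical forms spanning a Lefschetz pencil on $Y$. Assume that $G_0$ has no real zero, that the members $G_1=\pm2iG_0$ are smooth, and that the real locus of each smooth real member has Euler characteristic at least $-12$. Such pencils exist (see Section \ref{examples}). Then
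\[
X:=\left\{(t^2-1)G_0=tG_1\right\}\subset Y\times\PP^1
\]
satisfies our hypotheses, and the part $Y_+$ of $X(\R)$ where $t>0$ is a copy of $Y(\R)$. We take $\Lambda=\Pic(Y)$, so that $\gamma$ is a degree $d$ or a bidegree $(d_1,d_2)$. Let $N_\gamma^+$ and $f_\gamma^+$ be the contributions of $t>0$ to $N_\gamma$ and $f_\gamma$.

\begin{theorem}\label{explicit}
Up to one overall sign, for odd $d$, respectively for odd $d_1,d_2$, we have
\[
f^+_d(\tau)=8\leg{-4}{d}\frac{\eta(2\tau)^4}{\eta(\tau)^5},\qquad
f^+_{(d_1,d_2)}(\tau)=8\leg{-4}{d_1}\leg{12}{d_2-2d_1}\frac{\eta(2\tau)^6}{\eta(\tau)^8}.
\]
In particular, for coprime odd $d_1,d_2>0$, the disc invariants of the real flag manifold in $X$ are, up to the same sign,
\[
N^+_{(d_1,d_2)}=8\leg{-4}{d_1}\leg{12}{d_2-2d_1}\,a\!\left(\frac{4d_1d_2-d_1^2-d_2^2-2}{12}\right),
\]
where $\sum a(n)q^n:=\prod_{n\ge1}(1-q^{2n})^6(1-q^n)^{-8}=1+8q+38q^2+144q^3+\cdots$.
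\end{theorem}

The closest earlier results concern real K3 surfaces. Kharlamov and R\u asdeaconu \cite{KR} proved the real Yau--Zaslow formula, which is our enumerative input. Cr\'etois \cite{Cr} used spin structures to define a deformation invariant count of real rational curves in one-parameter families of real symplectic K3 surfaces. Brugall\'e and Georgieva \cite{BG} reduced real curve counts in $\PP^3$ to counts in a pencil of quadrics. We take the overall strategy from \cite{MP} and the completions from Zwegers \cite{Zw}. The new point is the identity of Proposition \ref{node}, which ties together theta functions of different ranks.

Section \ref{prelim} contains background on theta functions, real K3 surfaces, and discs. We prove Theorem \ref{main} in Section \ref{proof} and Theorem \ref{explicit} in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Eta quotients and a Fourier multiplier}

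Up to sign, $\Gamma_0(2)$ is generated by $\tau\mapsto\tau+1$ and $\tau\mapsto U\tau:=\tau/(2\tau+1)$. We measure orders at the cusp $0$ by substituting $-1/\tau$ for $\tau$ and expanding in $e(\tau/2)$. There the Dedekind eta functions $\eta(\tau)$ and $\eta(2\tau)$ have orders $\frac1{12}$ and $\frac1{24}$. Under $U$ they are multiplied by $e(-\frac1{12})(2\tau+1)^{1/2}$ and $e(-\frac1{24})(2\tau+1)^{1/2}$. For an integer $b$, set
\[
W_b(\tau):=\eta(\tau)^{24-2b}\eta(2\tau)^{b-24}=:\sum_{h\ge0}w_b(h)q^{h-1},
\]
and put $w_b(h):=0$ for $h<0$. Then $W_b$ has order $1-b/8$ at $0$, and
\begin{align}
W_b(U\tau)&=e(b/8)(2\tau+1)^{-\frac b2}W_b(\tau),\label{Wlaw}\\
\frac{W_b(\tau)}{W_{b+1}(\tau)}&=\frac{\eta(\tau)^2}{\eta(2\tau)}=\sum_{n\in\Z}(-1)^nq^{n^2}.\label{Wratio}
\end{align}

Let $V$ be a real vector space with a non-degenerate symmetric bilinear form of signature $(s_+,s_-)$, and put $s:=s_+-s_-$. We write $V(-1)$ for $V$ with the negated form. Let $A_V$ be the operator on Schwartz functions and tempered distributions which multiplies the Fourier transform by $e(-\xi^2)$. By Fresnel's integral, $A_V$ is convolution, for the self-dual measure, with the even function $e(-s/8)2^{-\dim V/2}e(x^2/4)$. Hence $A_V$ is its own transpose. Also $A_{V\oplus V'}=A_V\otimes A_{V'}$ and $A_{V(-1)}=A_V^{-1}$.

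\begin{lemma}\label{comb}
Let $K\subset V$ be an even lattice of full rank. For $g:K^*/2K\to\C$, let $D_g$ be the distribution $\psi\mapsto\sum_{x\in K^*}g(x)\psi(x)$. Then $A_VD_g=D_{g^\sharp}$, where
\[
g^\sharp(x):=\frac{e(-s/8)}{|K^*/2K|^{1/2}}\sum_{y\in K^*/2K}e\left(\frac{(x-y)^2}4\right)g(y).
\]
Moreover, $\sum|g^\sharp(x)|^2=\sum|g(x)|^2$, the sums being over $K^*/2K$.
\end{lemma}

\begin{proof}
Since $K$ is even,
\[
\sum_{\lambda\in K}e\left(\frac{(x-y-2\lambda)^2}4\right)=e\left(\frac{(x-y)^2}4\right)\sum_{\lambda\in K}e(-(x-y)\cdot\lambda).
\]
By Poisson summation, the last sum is $|K^*/K|^{-1/2}$ times the counting measure on $K^*$. This gives the formula. The Fourier transform of $D_g$ is a sum of point masses whose weights form the finite Fourier transform of $g$. As $A_V$ multiplies these weights by numbers of modulus one, the last claim follows.
\end{proof}

\subsection{Indefinite theta functions of type $(1,n)$}

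Now let $V$ have signature $(1,d-1)$, and let $p_0,p_1$ lie on the same sheet of the hyperboloid $p^2=1$. With $E(x):=2\int_0^xe^{-\pi u^2}du$, Zwegers' kernel \cite{Zw} is
\[
\varphi_\tau(x):=\tfrac12\left(E\big(\sqrt{2v}\,x\cdot p_1\big)-E\big(\sqrt{2v}\,x\cdot p_0\big)\right)q^{-x^2/2}.
\]
We derive what we need from its expression as an integral of the Kudla--Millson form (cf.\ \cite{FK}).

\begin{lemma}\label{kernel}
The function $\varphi_\tau$ is a Schwartz function, and $\varphi_{U\tau}=(2\tau+1)^{d/2}A_{V(-1)}\varphi_\tau$. For any coset $M$ of a full lattice in $V$, the sum $\tau^{-d/2}\sum_{x\in M}\varphi_{-1/\tau}(x)$ decays exponentially as $v\to\infty$.
\end{lemma}

\begin{proof}
Join $p_0$ to $p_1$ by a smooth path $p_s$ with $p_s^2=1$. Write $x=(x\cdot p_s)p_s+y_s$, so that $y_s$ lies in the negative definite space $p_s^\perp$. Then
\[
\varphi_\tau(x)=\sqrt{2v}\int_0^1(y_s\cdot\dot p_s)\,e^{-\pi i\tau y_s^2-\pi i\overline\tau(x\cdot p_s)^2}ds.
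\]
Thus $\varphi_\tau$ is a Schwartz function, and $\varphi_\tau(x)\ll\sqrt v\,\|x\|e^{-cv\|x\|^2}$ for a fixed norm and some $c>0$. The integrand is a linear form in $y_s$ times a Gaussian. Taking its Fourier transform and using $v=|\tau|^2\im(-1/\tau)$, we find that $\varphi_\tau$ has Fourier transform $C(-i\tau)^{-d/2}\varphi_{-1/\tau}$ for a constant $C\neq0$. The transformation formula follows, since $-1/U\tau=-1/\tau-2$ and $\varphi_{\tau-2}(\xi)=e(\xi^2)\varphi_\tau(\xi)$. The decay follows from Poisson summation and the bound above.
\end{proof}

\subsection{Real K3 surfaces and the formula of Kharlamov and R\u asdeaconu}\label{realK3}

Let $\sigma$ be an involution of a connected, simply connected manifold. Every integral class $\beta$ of degree two with $\sigma^*\beta=-\beta$ is the Chern class of a line bundle with an antilinear lift of $\sigma$ whose square is $\pm1$. The lift is unique up to isomorphism, the sign is multiplicative in $\beta$, and it is $+1$ if $\sigma$ has a fixed point. These standard facts hold because every map to the circle has a logarithm. We call $\beta$ a \emph{real class} if the sign is $+1$.

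Let $S$ be a K3 surface with an antiholomorphic involution $\sigma$ and fixed locus $S(\R)$. The anti-invariant sublattice of $H^2(S,\Z)$ has signature $(2,b-2)$ and discriminant group $(\Z/2\Z)^a$, where $a\le22-b$. By \cite[Section 3.10]{Ni},
\begin{equation}\label{topology}
\chi(S(\R))=24-2b,\qquad\text{and}\qquad\dim H_1(S(\R),\F_2)=b-a\quad\text{if }S(\R)\neq\emptyset.
\end{equation}
Let $P=P(S)$ be the lattice of real classes. It has index at most $2$ in the anti-invariant lattice, and index $1$ if $S(\R)\neq\emptyset$. A class $\beta\in P$ gives a real line bundle on $S(\R)$, and we let $[\beta]\in H_1(S(\R),\F_2)$ be dual to its first Stiefel--Whitney class. We have $\beta\cdot\beta'\equiv[\beta]\cdot[\beta']\pmod 2$, because the non-real common zeros of generic equivariant sections come in pairs.

Fix a spin structure on the orientable surface $S(\R)$. It determines a function $\qq:H_1(S(\R),\F_2)\to\F_2$ with $\qq(x+y)=\qq(x)+\qq(y)+x\cdot y$ \cite{Jo}. On an immersed circle with $k$ transverse double points, $\qq$ equals $k$ if the induced spin structure on the circle bounds, and $k+1$ otherwise. The Arf invariant $\alpha:=\Arf(\qq)$ is a spin cobordism invariant, and twisting the spin structure by the class dual to $x$ adds $\qq(x)$ to it. It follows from the congruence above that
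\begin{equation}\label{defeps}
\eps(\beta):=(-1)^{\qq([\beta])+\beta^2/2}
\end{equation}
is a character of $P$. We extend it by zero to $P^*$.

\begin{lemma}\label{gauss}
For the lattice $K=P(-1)$, we have $\eps^\sharp=(-1)^\alpha e\left(\frac{4-b}8\right)\eps$.
\end{lemma}

\begin{proof}
We claim that
\[
G:=\sum_{\beta\in P/2P}(-1)^{\qq([\beta])}=(-1)^\alpha|P^*/2P|^{1/2}.
\]
Suppose that $S(\R)\neq\emptyset$. The intersection form on $P/2P$ has rank $b-a$ and is pulled back along $\beta\mapsto[\beta]$. By \eqref{topology} this map is onto, with kernel of order $2^a$. Hence $G=2^a(-1)^\alpha2^{(b-a)/2}$, as claimed. If $S(\R)=\emptyset$, then $b=12$ and $G=2^{12}$. All products in $P$ are even, so $2^{12}\le|P^*/P|\le4\cdot2^a\le2^{12}$, and the claim holds again.

Here $s=b-4$. For $x\in P$, the substitution $y=x-\beta$ gives
\[
\eps^\sharp(x)=e\left(\tfrac{4-b}8\right)|P^*/2P|^{-1/2}G\,\eps(x).
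\]
This proves the lemma on $P$. By the equality of norms in Lemma \ref{comb}, $\eps^\sharp$ vanishes off $P$.
\end{proof}

The \emph{Welschinger sign} of a real nodal curve is $(-1)^m$, where $m$ is the number of solitary real nodes.

\begin{theorem}[Kharlamov, R\u asdeaconu \cite{KR}]\label{KRthm}
Suppose that $\Pic(S)=\Z\beta$, where $\beta$ is a real effective class with $\beta^2=2h-2\ge-2$, and that all rational curves in $|\beta|$ are nodal. Then the Welschinger signs of the real rational curves in $|\beta|$ add up to $w_b(h)$.
\end{theorem}

We have rewritten their product formula using \eqref{topology}. The nodality assumption holds outside a proper analytic subset of the moduli space. This is Chen's theorem \cite{Ch} for $h\ge2$, and it is classical for $h\le1$.

\subsection{Disc invariants}\label{discs}

Let $\sigma$ now be complex conjugation on $X$, and let $\omega$ be a K\"ahler form in the class $L$ with $\sigma^*\omega=-\omega$. Let $J$ be an $\omega$-tame almost complex structure with $\sigma^*J=-J$. A stable $J$-holomorphic disc with boundary on $X(\R)$ and its conjugate glue to a real stable map of genus zero. We define $N_\gamma$ as one half of Solomon's count of the discs whose doubles have degree zero over $\PP^1$ and degree $\gamma$ on $\Lambda$.

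If $\gamma\notin2\Lambda^*$, then none of these discs is in the class of a sphere. By \cite[Theorem 1.3]{So}, $N_\gamma$ is then independent of $J$, and hence it is also invariant under real deformations of $X$. If all the stable discs in question are simple and regular with smooth domain, then $2N_\gamma$ is the sum of their signs. The sign comes from an orientation of the determinant line of the linearized operator. This orientation depends continuously on the operator, and it is reversed when the spin structure along the boundary circle is changed \cite[Section 2]{So}. We fix the one overall sign convention in Lemma \ref{sign}.

\section{Explicit form and proof of Theorem \ref{main}}\label{proof}

Orient $\PP^1(\R)$ and cut it at points $t_1,\dots,t_m$ ($m\ge1$), numbered cyclically, which include all real critical values of $\pi$. Over the arc $I_j:=(t_j,t_{j+1})$, the surfaces $X_t(\R)$ inherit spin structures from $X(\R)$, and the data of Section \ref{realK3} are constant. We denote them by $P_j$, $b_j$, $\qq_j$, and $\eps_j$. Each $P_j$ contains $\Lambda$. By cobordism invariance, the Arf invariant $\alpha$ does not depend on $j$.

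Contracting the volume form of $X$ with a positive tangent vector of $\PP^1(\R)$ gives a holomorphic $2$-form $\Omega_t$ on $X_t$ with $\sigma^*\Omega_t=\overline\Omega_t$. We scale it by a positive factor so that
\[
p(t):=[\im\Omega_t]\in P_j\otimes\R
\]
satisfies $p(t)^2=1$. This vector lies in the orthogonal complement $V_j$ of $\Lambda$, which has signature $(1,b_j-r-1)$. Since $[\re\Omega_t]$ is invariant, a class $\beta\in P_j$ lies in $\Pic(X_t)$ if and only if $\beta\cdot p(t)=0$. By simultaneous resolution of the nodes, $p$ extends continuously to the ends of $I_j$.

Let $P_j(\gamma)$ be the set of $\beta\in P_j$ of degree $\gamma$. For such $\beta$, write $\beta=\gamma+\beta_\perp$ with $\beta_\perp\in V_j$. Define
\begin{align}
\Theta_{j,\gamma}(\tau)&:=\frac12\sum_{\beta\in P_j(\gamma)}\eps_j(\beta)\Big(\sgn\big(\beta\cdot p(t_{j+1})\big)-\sgn\big(\beta\cdot p(t_j)\big)\Big)q^{-\beta_\perp^2/2},\notag\\
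f_\gamma(\tau)&:=\sum_{j=1}^mW_{b_j}(\tau)\,\Theta_{j,\gamma}(\tau),\label{deff}
\end{align}
where $\sgn(0):=0$. The series $\Theta_{j,\gamma}$ counts, with signs, the points of the arc at which a real class becomes algebraic. Its convergence is checked in Section \ref{modularity}. If $\beta$ contributes, then $\beta_\perp$ is non-zero and orthogonal to some $p(t)$, so all exponents are positive. Thus $f_\gamma$ has an expansion of the shape stated in Theorem \ref{main}, and
\begin{equation}\label{coefficient}
c_\gamma\!\left(\tfrac{\gamma^2}2\right)=\frac12\sum_j\sum_{\beta\in P_j(\gamma)}\Big(\sgn\big(\beta\cdot p(t_{j+1})\big)-\sgn\big(\beta\cdot p(t_j)\big)\Big)\eps_j(\beta)\,w_{b_j}\!\left(\tfrac{\beta^2}2+1\right).
\end{equation}

\subsection{An identity at a real nodal fibre}

\begin{proposition}\label{node}
Let $t_j$ be a critical value, with vanishing class $\delta$. The data of the two adjacent arcs can be labelled $(P',b',\eps')$ and $(P'',b'',\eps'')$ in such a way that
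\[
\delta\in P',\qquad P''=P'\cap\delta^\perp,\qquad b'=b''+1,\qquad\eps''=\eps'|_{P''},\qquad\eps'(\delta)=-1.
\]
This identification respects $\Lambda$ and $p(t_j)$. If $\beta\mapsto\overline\beta$ is the orthogonal projection to $P''\otimes\Q$, then for every $x\in P''\otimes\Q$ we have
\begin{equation}\label{gluing}
W_{b'}(\tau)\sum_{\substack{\beta\in P'\\ \overline\beta=x}}\eps'(\beta)q^{(\beta\cdot\delta)^2/4}=
\begin{cases}\eps''(x)W_{b''}(\tau)&\text{if }x\in P'',\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The node is unique, hence real. In suitable real coordinates, $\pi=t_j\pm z_1^2\pm z_2^2\pm z_3^2$. On the vanishing sphere in a nearby real fibre, each $z_i$ is either real or imaginary, and these two possibilities are exchanged when $t$ passes $t_j$. Thus $\sigma$ reverses the orientation of the sphere on exactly one side. Let $S'$ be a fibre on that side and $S''$ a fibre on the other.

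In $S'$, the involution also reverses the normal orientation of the sphere. The usual construction of a line bundle with a section vanishing on the sphere is then equivariant. So $\delta\in P'$, and $[\delta]$ is the class of the real part of the sphere. This real part is either empty or a circle. In the second case the circle bounds a disc in $X(\R)$, in the plane of the two real coordinates, which meets $S'(\R)$ transversally along its boundary. Hence $\qq([\delta])=0$ in both cases. Since $\delta^2=-2$, we get $\eps'(\delta)=-1$.

Let $T$ be the preimage of a small disc centred at $t_j$. Up to homotopy, it is obtained from either fibre by attaching a $3$-cell along the sphere. So $T$ is simply connected, and $H^2(T,\Z)$ restricts isomorphically and equivariantly to $\delta^\perp$ in either fibre. As $T$ has a real point, all its anti-invariant classes are real. In $S''$ the class $\delta$ is invariant, hence orthogonal to $P''$. This identifies both $P''$ and $P'\cap\delta^\perp$ with the real classes of $T$. Both limits of $p(t)$ are the class on $T\simeq X_{t_j}$ which pulls back to $[\im\Omega_{t_j}]$ on the resolution.

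For a real class $\beta$ of $T$, the dual of $[\beta]$ extends over the spin cobordism between $S'(\R)$ and $S''(\R)$. Now $\qq([\beta])$ is the change of the Arf invariant under twisting by this dual class. It is therefore the same on both sides, and $\eps'(\beta)=\eps''(\beta)$.

The sum in \eqref{gluing} is empty or runs over a coset $\beta+\Z\delta$, on which the parity of $\beta\cdot\delta$ is constant. If this parity is even, then $x\in P''$, and the sum is $\eps''(x)\sum_n(-1)^nq^{n^2}$. We conclude by \eqref{Wratio}. If it is odd, then $x\notin P''$. The reflection $\beta\mapsto\beta+(\beta\cdot\delta)\delta$ then preserves the exponents and changes the sign of $\eps'$, so the sum vanishes.
\end{proof}

In particular, $\eps:=\eps_j|_\Lambda$ does not depend on $j$.

\subsection{Modularity of $f_\gamma$}\label{modularity}

\begin{proof}[Proof of Theorem \ref{main} (2)]
The two symmetries follow from the substitutions $\beta\mapsto-\beta$ and $\beta\mapsto\beta+\lambda$. Let $\varphi_\tau$ be the kernel on $V_j$ attached to $p(t_j)$ and $p(t_{j+1})$. For $p$ equal to either of these vectors, put
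\begin{align*}
\widehat\Theta_{j,\gamma}(\tau)&:=\sum_{\beta\in P_j(\gamma)}\eps_j(\beta)\varphi_\tau(\beta_\perp),\\
R_{j,\gamma}(p;\tau)&:=\frac12\sum_{\beta\in P_j(\gamma)}\eps_j(\beta)\Big(E\big(\sqrt{2v}\,\beta\cdot p\big)-\sgn(\beta\cdot p)\Big)q^{-\beta_\perp^2/2}.
\end{align*}
The second series converges absolutely and locally uniformly, because $|E(x)-\sgn(x)|\le e^{-\pi x^2}$ and $2(x\cdot p)^2-x^2$ is positive definite on $V_j$. Term by term,
\[
\widehat\Theta_{j,\gamma}(\tau)=\Theta_{j,\gamma}(\tau)+R_{j,\gamma}(p(t_{j+1});\tau)-R_{j,\gamma}(p(t_j);\tau),
\]
so $\Theta_{j,\gamma}$ converges in the same way.

We claim that
\[
W_{b_{j-1}}(\tau)R_{j-1,\gamma}(p(t_j);\tau)=W_{b_j}(\tau)R_{j,\gamma}(p(t_j);\tau).
\]
This is clear if $X_{t_j}$ is smooth. At a nodal fibre, the degree of $\beta\in P'$ and the product $\beta\cdot p(t_j)$ depend only on $x=\overline\beta$, and $-\beta_\perp^2/2=-x_\perp^2/2+(\beta\cdot\delta)^2/4$. Summing first over $\beta$ with given $x$, we obtain the claim from \eqref{gluing}. The non-holomorphic terms therefore cancel around the circle:
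\begin{equation}\label{cancel}
f_\gamma=\sum_{j=1}^mW_{b_j}\widehat\Theta_{j,\gamma}.
\end{equation}

It remains to transform each summand. Put $d:=b_j-r$ and $\kappa:=(-1)^\alpha e((4-b_j)/8)$, and let $D$ be the distribution on $V_j\oplus\Lambda_\R$ attached to $\eps_j$. By Lemmas \ref{comb} and \ref{gauss}, the operator $A_{V_j(-1)}\otimes A_{\Lambda_\R}^{-1}$ multiplies $D$ by $\kappa$. For a Schwartz function $\psi$ on $\Lambda_\R$, Lemma \ref{kernel} now gives
\begin{align*}
\sum_{\gamma\in\Lambda^*}\widehat\Theta_{j,\gamma}(U\tau)\psi(\gamma)
&=(2\tau+1)^{\frac d2}D\big(A_{V_j(-1)}\varphi_\tau\otimes\psi\big)\\
&=\kappa(2\tau+1)^{\frac d2}D\big(\varphi_\tau\otimes A_{\Lambda_\R}\psi\big)
=\kappa(2\tau+1)^{\frac d2}\sum_{\gamma\in\Lambda^*}\widehat\Theta_{j,\gamma}(\tau)(A_{\Lambda_\R}\psi)(\gamma).
\end{align*}
Applying Lemma \ref{comb} to $K=\Lambda$, for which $s=2-r$, we get
\[
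\widehat\Theta_{j,\gamma}(U\tau)=\frac{\kappa\,e\left(\frac{r-2}8\right)}{|\Lambda^*/2\Lambda|^{1/2}}(2\tau+1)^{\frac{b_j-r}2}\sum_{\gamma'\in\Lambda^*/2\Lambda}e\left(\frac{(\gamma-\gamma')^2}4\right)\widehat\Theta_{j,\gamma'}(\tau).
\]
After multiplication by \eqref{Wlaw}, the rank $b_j$ disappears from both the weight and the multiplier. Hence every summand of \eqref{cancel} satisfies \eqref{law}. Finally, by the last part of Lemma \ref{kernel},
\begin{equation}\label{cusp}
\text{the order of $f_\gamma$ at the cusp $0$ is greater than }1-\tfrac18\max_jb_j.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Counting discs}

Fix a primitive $\gamma$ with $k:=\gamma\cdot L>0$. Then $\gamma\notin2\Lambda^*$, and every $\beta\in P_j(\gamma)$ is primitive with $[\beta]\neq0$. We compute $N_\gamma$ by moving the periods of the real fibres into general position. The classes in $\Lambda$ need not stay algebraic.

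\begin{lemma}\label{perturb}
There is an arbitrarily small equivariant deformation of $\pi$, and of the complex structure of $X$ to an almost complex structure $J$, with the following properties. The map $\pi$ is $J$-holomorphic, has the same critical values, and its fibres are complex K3 surfaces, smooth or nodal. If $\widetilde p(t)$ denotes the new period, then:
\begin{enumerate}
\item[(a)] The fibres $X_{t_j}$ contain no curves, and $\beta\cdot\widetilde p$ is non-zero at both ends of $I_j$ for all $\beta\in P_j(\gamma)$.
\item[(b)] Suppose that $\beta\in P_j(\gamma)$, $\beta^2\ge-2k^2$, and $\beta\cdot\widetilde p(t)=0$. Then this zero is simple, $\Pic(X_t)=\Z\beta$, and all rational curves in $|\beta|$ are nodal. There are finitely many such pairs $(t,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that only finitely many classes matter. If $\beta\in P_j(\gamma)$ and $\beta^2\ge-2k^2$, then $\beta_\perp^2$ is bounded below. Since $p(t)^\perp\subset V_j$ is negative definite, $\|\beta\|\ll1+|\beta\cdot p(t)|$ uniformly on the closed arc. So for small $\nu>0$, the set $\mathcal B$ of those $\beta$ with $|\beta\cdot p(t)|\le\nu\|\beta\|$ for some $t$ is finite. For a sufficiently small deformation, only classes in $\mathcal B$ can occur in (b).

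Next we deform near $t_j$. The Kuranishi family of $X_{t_j}$ is universal, has a smooth base $B$, and inherits a real structure. Let $B_0\subset B$ be the locus where the node persists, with $B_0=B$ if there is no node. It is smooth, and the period map identifies it with an open subset of the period domain of $\delta^\perp$, respectively of the whole K3 lattice \cite{BW,Hu}. Choose real coordinates in which $B_0$ is linear. Over a small disc, $X$ is pulled back along a real holomorphic map $\phi$ to $B$. Replace $\phi$ by $\phi+\rho z$, where $z\in B_0(\R)$ is small and $\rho$ is a conjugation invariant cut-off function equal to $1$ near $t_j$. This creates no new singular fibre, and the family stays holomorphic near $t_j$.

A proper complex analytic subset of $B_0$ meets $B_0(\R)$ in a null set. We may therefore choose $z$ so that the new period at $t_j$ is orthogonal to no non-zero rational class of $\delta^\perp$, respectively of the K3 lattice. This gives (a).

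The zeros of $\beta\cdot\widetilde p$ for $\beta\in\mathcal B$ now lie in compact subsets of the open arcs. There we perturb the path of periods, inside the real locus of the K3 period domain, so that it meets each wall $\beta^\perp$ transversally. The real locus of the wall is again a real form of the complex wall. So we can move each intersection point to one where the Picard group is $\Z\beta$ and the rational curves are nodal. Extend this perturbation equivariantly, with compact support, to a neighbourhood of the arc in $\PP^1$. The moduli space of marked K3 surfaces is fine, and its period map is a local isomorphism \cite[Chapter 6]{Hu}. Hence the perturbation lifts to an equivariant deformation of the smooth family. This gives (b).

By the equivariant Ehresmann theorem, the new total space is diffeomorphic to $(X,\sigma)$. The almost complex structures which restrict to the given ones on the fibres and make $\pi$ holomorphic form an affine space at each regular point. Starting from the integrable structure near the nodes, a partition of unity produces $J$ with $\sigma^*J=-J$, as close to the original structure as we wish.
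\end{proof}

We take $J$ close enough to be $\omega$-tame. The double of a stable disc counted by $N_\gamma$ maps to a real fibre, which is smooth by (a), and there it has a class $\beta\in P_j(\gamma)$. Each component of the image has positive integral area. So there are at most $k$ components, counted with multiplicity, and $\beta^2\ge-2k^2$. By (b), $\Pic(X_t)=\Z\beta$. The double is therefore the normalization of a real nodal rational curve $C\in|\beta|$, and $\beta^2\ge-2$.

Conversely, let $(t,\beta)$ be as in (b), with $\beta^2\ge-2$. Then $\beta$ is effective, by Riemann--Roch and $\beta\cdot L>0$. Since $[\beta]\neq0$, the normalization of each real rational curve $C\in|\beta|$ has real points, and so it consists of two discs.

\begin{lemma}\label{sign}
Each of these two discs is regular. For one of the two overall sign conventions, its sign is
\[
\sgn\left(\tfrac{d}{dt}\,\beta\cdot\widetilde p(t)\right)\eps_j(\beta)
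\]
times the Welschinger sign of $C$.
\end{lemma}

\begin{proof}
The disc $u:\Delta\to X$ is an immersion. Consider the filtration $T\Delta\subset u^*TX_t\subset u^*TX$. The form $\Omega_t$ identifies the middle quotient with $T^*\Delta$, and $\pi$ trivializes the last one. After choosing splittings, the boundary value problem lives on the fixed oriented pair
\[
\big(T\Delta\oplus T^*\Delta\oplus\C,\ T\partial\Delta\oplus T^*\partial\Delta\oplus\R\big).
\]
The linearized operator is triangular, with the standard $\overline\partial$-operators on the diagonal. The first is onto, with kernel the Lie algebra of $\operatorname{Aut}(\Delta)$. The second is injective, and $\im\int_\Delta$ identifies its cokernel with $\R$. The third is onto, with kernel $\R$. Thus $u$ is regular exactly when the connecting map $\R\to\R$ is non-zero.

To compute this map, extend $u$ to smooth maps $u_{t'}:(\Delta,\partial\Delta)\to(X_{t'},X_{t'}(\R))$ for real $t'$ near $t$. As $\Omega_{t'}$ has type $(2,0)$, the form $u_{t'}^*\Omega_{t'}$ is the pairing of $\partial u_{t'}$ with $\overline\partial u_{t'}$. Since $\overline\partial u=0$, its derivative at $t'=t$ is the pairing of $\partial u$ with the linearized operator applied to $du_{t'}/dt'$. Up to a universal non-zero constant, the connecting map is therefore
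\[
\frac d{dt'}\Big|_{t'=t}\int_\Delta u_{t'}^*\im\Omega_{t'}=\frac12\,\frac d{dt}\,\beta\cdot\widetilde p(t)\neq0.
\]

The triangular operators with this diagonal form an affine space, which is cut into two half-spaces by the vanishing of the connecting map. For a given spin structure, the sign is constant on each half-space, and it changes across the hyperplane, where the connecting map has a simple zero. The sign also changes with the spin structure along $\partial\Delta$. In the framing above, that spin structure is recorded by $\qq_j([\beta])+n_1$ modulo $2$, where $n_1$ is the number of nodes of $C$ with two real branches. So, up to a universal sign, the disc has sign
\[
\sgn\left(\tfrac d{dt}\,\beta\cdot\widetilde p(t)\right)(-1)^{\qq_j([\beta])+n_1}.
\]
If $n_2$ is the number of solitary nodes, then $n_1+n_2\equiv\beta^2/2+1\pmod2$, because the other nodes come in conjugate pairs. The lemma now follows from \eqref{defeps}.
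\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{sign} and Theorem \ref{KRthm}, $N_\gamma$ equals the right-hand side of \eqref{coefficient} with $\widetilde p$ in place of $p$. The difference $N_\gamma-c_\gamma(\gamma^2/2)$ is thus a sum of terms from the ends of the arcs. At $t_j$, the two adjacent arcs contribute, with opposite signs, the finite sums
\[
\frac12\sum_{\beta}\Big(\sgn\big(\beta\cdot\widetilde p(t_j)\big)-\sgn\big(\beta\cdot p(t_j)\big)\Big)\eps(\beta)\,w_b\!\left(\tfrac{\beta^2}2+1\right),
\]
formed from their respective data and their classes of degree $\gamma$. If $X_{t_j}$ is smooth, the two sums are identical. If it is nodal, then $p(t_j)$ and $\widetilde p(t_j)$ are both orthogonal to $\delta$, so the difference of signs depends only on $x=\overline\beta$. The coefficient of $q^{x^2/2}$ in \eqref{gluing} shows that
\[
\sum_{\overline\beta=x}\eps'(\beta)\,w_{b'}\!\left(\tfrac{\beta^2}2+1\right)
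\]
equals $\eps''(x)w_{b''}(x^2/2+1)$ for $x\in P''$, and vanishes otherwise. So the two sums agree in this case too.
\end{proof}

\subsection{Imprimitive classes}

We return to the original complex structure. For a real effective class $\beta$ on a smooth real fibre $X_t$, let $M_{t,\beta}$ be the moduli space of $L$-stable one-dimensional sheaves on $X_t$ of class $\beta$ and Euler characteristic $1$. The next result shows that $c_\gamma(\gamma^2/2)$ is a real analogue of the genus zero Gopakumar--Vafa invariant as defined by Katz \cite{Ka}, whether or not $\gamma$ is primitive.

\begin{proposition}\label{sheaves}
Let $\gamma\cdot L>0$, and assume that no $\beta\in P_j(\gamma)$ with $\beta^2\ge-2$ is orthogonal to $p$ at an end of $I_j$. For such a class, let $\iota_t(\beta)\in\{0,\pm1\}$ be the local degree of $\beta\cdot p$ at a zero $t\in I_j$. Then
\[
c_\gamma\!\left(\tfrac{\gamma^2}2\right)=-\sum_{j,\beta,t}\iota_t(\beta)(-1)^{\qq_j([\beta])}\chi\big(M_{t,\beta}(\R)\big).
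\]
\end{proposition}

\begin{proof}
Let $\beta^2=2h-2$. The space $M_{t,\beta}$ is smooth and projective of dimension $2h$, and it is a point for $h=0$. By Frei's theorem \cite[Theorem 2]{Fr}, its $\ell$-adic cohomology is isomorphic to that of the Hilbert scheme $X_t^{[h]}$ as a representation of $\operatorname{Gal}(\C/\R)$. By the Lefschetz formula, the two real loci have the same Euler characteristic. By \cite[Theorem B]{KR}, this is $(-1)^hw_{b_j}(h)$. Now use \eqref{defeps} and \eqref{coefficient}.
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{examples}

We first note that the hypotheses can be met. For distinct real $a_i$, the functions
\[
\frac{\sum a_ix_i^2}{\sum x_i^2}\qquad\text{and}\qquad\frac{\sum a_ix_i^2}{\sum x_i^2}-\frac{\sum a_iy_i^2}{\sum y_i^2}
\]
are Morse functions on the two manifolds $Y(\R)$, with $4$ and $6$ critical points. They have the form $G_1/G_0$ with $G_0>0$. A generic small perturbation of $G_0,G_1$ gives a pencil whose smooth real members have $|\chi|\le6$.

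Let $H_1$ be the hyperplane class of $\PP^3$, respectively let $H_1,H_2$ be the two hyperplane classes of the flag threefold. On a fibre, $H_1^2=4$ in the first case, while $H_i^2=2$ and $H_1\cdot H_2=4$ in the second. Let $\gamma_0$ be the degree $1$, respectively $(1,1)$.

\begin{lemma}\label{eight}
We have $N^+_{\gamma_0}=\pm8$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the space of connected real curves $C\subset Y$ of degree $\gamma_0$. For $\PP^3$ it is the Grassmannian of real lines. For the flag threefold, these curves are $Y\cap(\PP(F_1)\times\PP(F_2))$ for planes $F_1,F_2\subset\R^3$, so $\mathcal M=\R\PP^2\times\R\PP^2$. In both cases the smooth curves form a connected dense open subset $\mathcal M^\circ$.

Let $\mathcal E\to\mathcal M$ be the bundle of rank $4$ with fibre $H^0(C,-K_Y)_\R/\R G_0$. The zeros of the section given by $G_1$ are the real curves of degree $\gamma_0$ in the fibres $X_t$ with $t>0$. Such sections generate $\mathcal E$. By deformation invariance we may thus assume that the zeros are transverse and lie in $\mathcal M^\circ$. We use the exact sequence
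\[
0\to N_{C/X}\to N_{C/Y}\oplus\mathcal O_C\to\mathcal O_C(-K_Y)\to0,
\]
as in the computation for the quintic in \cite[Section 8]{So}. It shows that the discs are regular. It also shows that their signs are the signs of the zeros for the orientation of $\mathcal E$ relative to $T\mathcal M$ which the spin structure of $Y(\R)$ defines over $\mathcal M^\circ$. As $\mathcal M^\circ$ is connected, it suffices to show that $\mathcal E$ is relatively orientable on $\mathcal M$ with Euler number $\pm8$.

For lines, $w_1(\mathcal E)=0=w_1(\mathcal M)$. On the oriented double cover, the tautological plane bundle is a complex line bundle $F$ with $\int c_1(F)^2=\pm2$, and $\mathcal E\cong F^2\oplus F^4$. The Euler number on $\mathcal M$ is $\pm\frac12\cdot2\cdot4\cdot2=\pm8$.

For the flag threefold, $\mathcal E\oplus\R\cong(\operatorname{Sym}^2F_1\otimes\operatorname{Sym}^2F_2)/(F_1\otimes F_2)$. Hence $w_1(\mathcal E)=w_1(F_1)+w_1(F_2)=w_1(\mathcal M)$. Deform $\pm G_0$ through positive forms to $\sum x_i^2\sum y_i^2$. The rotations about an axis then act on $\mathcal E$. They have one fixed point on $\mathcal M$, with weights $1,1$ on the tangent space and $2,4$ on $\mathcal E$. Localization gives $\pm8$.
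\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Include $0$ and $\infty$ among the $t_j$. The fibres there have no real points, so $\alpha=0$ and $\eps(\lambda)=(-1)^{\lambda^2/2}$ for every spin structure. Twist the spin structure on $X(\R)\setminus Y_+$ by $w_1(H_1)$. This multiplies the contribution of $t<0$ to $f_\gamma$ and to $N_\gamma$ by $(-1)^{\gamma\cdot H_1}$. Let $g_\gamma$ be the average of the functions $f_\gamma$ for the two spin structures. It satisfies Theorem \ref{main} (2). When $\gamma\cdot H_1$ is odd, it equals $f_\gamma^+$, and for primitive $\gamma$ it computes $N_\gamma^+$.

Replacing $\gamma'$ by $\gamma'+\lambda$ multiplies the summand in \eqref{law} by $(-1)^{(\gamma-\gamma')\cdot\lambda}$. So only $\gamma'\equiv\gamma\pmod{2\Lambda^*}$ contribute. Put $g:=g_{\gamma_0}$.

For $\PP^3$ we have $\gamma^2=d^2/4$. The symmetries give $g_d=\leg{-4}dg$ for odd $d$. By \eqref{law}, the multiplier of $g$ under $U$ is
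\[
\frac{e(3/8)}{\sqrt8}\sum_{d\bmod8}\leg{-4}de\left(\frac{(1-d)^2}{16}\right)=\frac{e(3/8)(2-2i)}{\sqrt8}=e\left(\frac14\right).
\]

For the flag threefold, use the coordinates $(m,n):=(d_1,d_2-2d_1)$. Then $\gamma^2=m^2/2-n^2/6$ and $\Lambda=2\Z\times6\Z$, and $\eps=-1$ on both generators. The symmetries give $g_\gamma=\leg{-4}m\leg{12}ng$ for odd $m,n$. The multiplier under $U$ is
\[
-\frac1{\sqrt{48}}\sum_{m\bmod4}\leg{-4}me\left(\frac{(1-m)^2}8\right)\sum_{n\bmod12}\leg{12}ne\left(-\frac{(1-n)^2}{24}\right)=e\left(\frac5{12}\right),
\]
the two sums being $2$ and $2\sqrt3\,e(-1/12)$.

Let $g_0$ be $\eta(2\tau)^4/\eta(\tau)^5$, respectively $\eta(2\tau)^6/\eta(\tau)^8$. It has the same weight and the same multiplier under $U$ as $g$, and its expansion begins with $q^{\gamma_0^2/2}$. Hence $g/g_0$ is a modular function on $\Gamma_0(2)$ without poles in the upper half-plane.

By \eqref{topology} and our assumption, $b_j\le18$. So $g$ has order greater than $-5/4$ at $0$, by \eqref{cusp}. The order of $g_0$ there is $-1/4$, respectively $-5/12$. The order of $g/g_0$ is thus an integer greater than $-1$, and there is no pole at $0$.

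A pole at $\infty$ would need a term $q^{\gamma_0^2/2-1}$ in $g$. By \eqref{deff}, it would come from a class $\beta$ with $\beta^2=0$ and $\beta\cdot H_1=1$ which is algebraic on some fibre or on its resolution. This is impossible by Saint-Donat's theorem \cite[Chapter 2]{Hu}, since $H_1$ is big and base point free. Therefore $g/g_0$ is constant. By Theorem \ref{main} (1) and Lemma \ref{eight}, the constant is $\pm8$.
\end{proof}

\begin{remark*}
For quartics, the coefficients of $q^{d^2/8}$ in $f_d^+$ for $d=1,3,5$ are $8,-40,360$. The formula of \cite{PSW,Wa} for the quintic suggests the series $\sum_{d\text{ odd}}(4d)!!\,(d!!)^{-4}z^{d/2}$ as the disc potential of the pencil. Divided by the fundamental period and written in the mirror coordinate $Q$, this series begins
\[
8Q^{1/2}+\left(-40+\tfrac8{9}\right)Q^{3/2}+\left(360+\tfrac8{25}\right)Q^{5/2}+\cdots.
\]
This is evidence, but not a proof, that the invariants of imprimitive classes are obtained from the coefficients in Theorem \ref{main} by the usual multiple cover formula for discs.
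\end{remark*}

\end{document}
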